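\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{A short proof of the cubic decay exponent for the covariance of the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu, Busani and Ferrari showed that the Airy$_1$ process satisfies
$\Cov(\A_1(0),\A_1(u))=e^{-(\frac43+o(1))u^3}$ as $u\to\infty$. We give a short proof of their
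quantitative theorem, with a slightly better lower bound. Both bounds come from one identity,
obtained by differentiating the Fredholm series of the two-point distribution with respect to
its one small block and applying Hadamard's inequality. No geodesics, moderate deviation
estimates, operator norms or steepest descent analysis are needed.
\end{abstract}

\section{Introduction and the main result}\label{sectIntro}
Random interfaces in the one-dimensional Kardar--Parisi--Zhang (KPZ) class~\cite{KPZ86}
fluctuate at time $t$ on the scale $t^{1/3}$ and are correlated over distances of order
$t^{2/3}$. The rescaled profile depends on the initial shape. Curved interfaces lead to the
Airy$_2$ process $\A_2$~\cite{PS02}, and flat ones to the Airy$_1$ process
$\A_1$~\cite{Sas05,BFPS07}. Both are stationary, with Tracy--Widom marginals and with joint
laws given by Fredholm determinants.

Their long-range behaviour is very different. Widom's expansion~\cite{Wid04} of the two-point
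distribution of $\A_2$ has leading correction of order $u^{-2}$ at distance $u$, whereas the
numerical work~\cite{BFP08} indicated super-exponential decay for the covariance of $\A_1$.
The exponent was determined by Basu, Busani and Ferrari~\cite[Theorem~1.1]{BBF23}. Their upper
bound rests on sharp localization and coalescence estimates for geodesics in last passage
percolation (LPP). Their lower bound is a separate argument, based on trace norms and saddle
point asymptotics. Here we derive their theorem, in the following form, from a single
elementary estimate.

\begin{thm}\label{ThmMain}
There are constants $c,c'>0$ such that, for every $u\geq1$,
\begin{equation}
e^{-cu}e^{-\frac43u^3}\leq\Cov(\A_1(0),\A_1(u))\leq e^{c'u^2}e^{-\frac43u^3}.
\end{equation}
\end{thm}

The upper bound is that of~\cite{BBF23}. The lower bound there has $e^{-cu\ln u}$ in place of
$e^{-cu}$, and follows from ours on $[u_1,\infty)$ for every $u_1>1$. It is printed for all
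$u>1$, but in that form it fails as $u\downarrow1$; see Remark~\ref{remEndpoint}.

Section~\ref{sectUpper} contains the upper bound. One block of the two-point kernel carries
the factor $e^{-\frac43u^3}$, and deleting this block makes the joint distribution factorize.
Proposition~\ref{PropKey} writes the effect of the deletion as an integral of the small block
against a Fredholm minor. Only heights above $-3u$ matter, and there Hadamard's inequality
bounds the minor by $e^{O(u^2)}$, which is the loss that the theorem allows.

Section~\ref{sectLower} contains the lower bound. As in~\cite{BBF23}, positive correlation
lets us keep only a small square of heights. If these heights are large constants, the same
proposition shows that the first term of the minor dominates. That term is essentially a
difference of two heat kernels.

The outside inputs are the determinantal formula for $\A_1$, the tails of the GOE Tracy--Widom
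law, Hoeffding's identity, textbook properties of the Airy function and, for positive
correlation only, Harris' inequality and the convergence of LPP to $\A_1$. Each is stated
below. No result of~\cite{BBF23} is assumed.

We close with the origin of the ideas and some related work. Treating the off-diagonal blocks
as a perturbation goes back to Widom~\cite{Wid04}. The plan of Section~\ref{sectLower}
(Hoeffding's identity, positive correlation, and the trace of the product of the off-diagonal
blocks as leading term) is taken from~\cite{BBF23}. The derivative of a determinant in terms of
its first minor, and the use of Hadamard's inequality, are Fredholm's~\cite{Fre03}. What we add
is that this minor, estimated directly, gives both bounds. In particular we never invert the
diagonal blocks, which is the delicate step at negative heights. Since~\cite{BBF23} appeared,
association of $\A_1$ has been proved in~\cite{Pu23}, and mixing has been obtained by LPP
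methods in~\cite{BB24,CP26a}. Fredholm expansions for $\A_1$ are used in other regimes by Chen
and Pu~\cite{CP26b}, for high exceedances, and by Gu, Quastel and Xian~\cite{GQX26}, whose
short-distance analysis also involves minors. Both papers take the covariance decay
from~\cite{BBF23}, and we know of no other proof of it. The geodesic estimates
of~\cite{BBF23}, which have their own interest, are not recovered here.

\section{Upper Bound}\label{sectUpper}

\subsection{Fredholm determinant setting}
Fix $u\geq1$ and define
\begin{equation}\label{eqFunctions}
p(t)=\frac{e^{-t^2/4u}}{\sqrt{4\pi u}},\qquad
G(t)=\Ai(t+u^2)\,e^{ut+\frac23u^3},\qquad
\kappa(t)=e^{-\frac43u^3-2ut}\,G(t).
\end{equation}
At the times $0$ and $u$, the extended Airy$_1$ kernel has the blocks
\begin{equation}\label{eqKernel}
\begin{aligned}
K_{11}(x,y)&=\Ai(x+y), &\qquad K_{12}(x,y)&=G(x+y)-p(x-y),\\
K_{21}(x,y)&=\kappa(x+y), & K_{22}(x,y)&=\Ai(x+y).
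\end{aligned}
\end{equation}
For $s_1,s_2\in\R$ let $E=(\{1\}\times(s_1,\infty))\cup(\{2\}\times(s_2,\infty))$, with Lebesgue
measure on each half-line, and put $K((i,x),(j,y))=K_{ij}(x,y)$. The two-point distribution of
$\A_1$ is~\cite{Sas05,BFPS07,Fer08}
\begin{equation}\label{eqSeries}
\Pb(\A_1(0)\leq s_1,\,\A_1(u)\leq s_2)
=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{E^n}\det[K(\xi_k,\xi_l)]_{k,l=1}^n\,d\xi .
\end{equation}
The one-point distribution $f(s)=\Pb(\A_1(0)\leq s)=\Pb(\A_1(u)\leq s)$ is the same series for
the kernel $\Ai(x+y)$ on $(s,\infty)$. Set
\begin{equation}
H(s_1,s_2)=\Pb(\A_1(0)\leq s_1,\,\A_1(u)\leq s_2)-f(s_1)f(s_2).
\end{equation}
Hoeffding's identity for square integrable random variables~\cite[Lemma~2]{Leh66} reads
\begin{equation}\label{eqHoeffding}
\Cov(\A_1(0),\A_1(u))=\int_{\R^2}H(s_1,s_2)\,ds_1ds_2 .
\end{equation}
The aim of this section is the first half of Theorem~\ref{ThmMain}.

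\begin{thm}\label{ThmUpper}
There is $c'>0$ such that $\Cov(\A_1(0),\A_1(u))\leq e^{c'u^2-\frac43u^3}$ for all $u\geq1$.
\end{thm}

About the kernel we need only the following bounds, valid for all real arguments
(Lemma~\ref{lemAiry}):
\begin{equation}\label{eqBasic}
|\Ai(t)|\leq\min\{1,e^{-t}\},\qquad |K_{12}(x,y)|\leq1,\qquad
|\kappa(t)|\leq e^{-\frac43u^3-2ut}.
\end{equation}
The last one already has the right exponent, so we look for a formula for $H$ in which $\kappa$
appears as a factor.

\subsection{Extracting the small block}

\begin{prop}\label{PropKey}
Let $a_1,a_2,b_1,b_2$ be positive measurable functions such that
\begin{equation}\label{eqWeights}
|K_{ij}(x,y)|\leq a_i(x)b_j(y)\qquad\text{for } i,j\in\{1,2\},\ x>s_i,\ y>s_j,
\end{equation}
and suppose that $M=\int_{s_1}^\infty a_1b_1+\int_{s_2}^\infty a_2b_2$ is finite. Then
\begin{equation}\label{eqKey}
H(s_1,s_2)=\int_{s_1}^\infty dx\int_{s_2}^\infty dy\,\kappa(x+y)\big[-K_{12}(x,y)+R(x,y)\big]
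\end{equation}
for a function $R$ satisfying $|R(x,y)|\leq a_1(x)b_2(y)\sqrt{e^{8M^2}-1}$.
\end{prop}

\begin{proof}
For $z\in[0,1]$ let $K^z$ be the kernel $K$ with $K_{21}$ replaced by $zK_{21}$. It also
satisfies~\eqref{eqWeights}. Let $d_n(z)$ be the $n$-th term of~\eqref{eqSeries} for $K^z$.
Hadamard's inequality says that an $n\times n$ matrix with entries in $[-1,1]$ has determinant
at most $n^{n/2}$ in absolute value. Dividing rows by $a_i$ and columns by $b_j$, we get
$|d_n(z)|\leq n^{n/2}M^n/n!$, so $\sum_nd_n(z)$ converges absolutely.

At $z=0$, listing the points of the first half-line first makes each matrix block triangular.
Its determinant factorizes, and the series becomes the Cauchy product of the two one-point
series. Thus $\sum_nd_n(0)=f(s_1)f(s_2)$. Since $d_0$ and $d_1$ do not depend on $z$,
\begin{equation}\label{eqInterpolation}
H(s_1,s_2)=\sum_{m\geq0}\int_0^1d_{m+2}'(z)\,dz .
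\end{equation}

The derivative of a determinant is the sum of the derivatives of its entries times their
cofactors. In $d_{m+2}$ the diagonal entries do not depend on $z$, and by symmetry the
$(m+2)(m+1)$ other entries contribute equally after integration. Consider the entry in the
second row and first column. Its derivative is $\kappa(x+y)$ if the first two points are
$(1,x)$ and $(2,y)$, and is zero otherwise. Its cofactor has sign $-1$. Therefore
\begin{equation}\label{eqDerivative}
d_{m+2}'(z)=-\int_{s_1}^\infty dx\int_{s_2}^\infty dy\,\kappa(x+y)\,N_m^z(x,y),
\end{equation}
where $N_0^z=K_{12}$ and, for $m\geq1$,
\begin{equation}
N_m^z(x,y)=\frac{(-1)^m}{m!}\int_{E^m}\det
\begin{pmatrix}
K_{12}(x,y)&[K^z((1,x),\xi_l)]_{l=1}^m\\[2pt]
[K^z(\xi_k,(2,y))]_{k=1}^m&[K^z(\xi_k,\xi_l)]_{k,l=1}^m
\end{pmatrix}d\xi .
\end{equation}
This gives~\eqref{eqKey} with $R=-\sum_{m\geq1}\int_0^1N_m^z\,dz$.

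To bound $R$, note that $(m+1)^{m+1}\leq4^mm!$, by induction from $(1+1/m)^{m+1}\leq4$.
Hadamard's inequality and then the Cauchy--Schwarz inequality yield
\begin{equation}
\begin{aligned}
\sum_{m\geq1}\frac{|N_m^z(x,y)|}{a_1(x)b_2(y)}
&\leq\sum_{m\geq1}\frac{(m+1)^{(m+1)/2}M^m}{m!}
\leq\sum_{m\geq1}\frac{(2M)^m}{\sqrt{m!}}\\
&\leq\Big(\sum_{m\geq1}2^{-m}\Big)^{1/2}\Big(\sum_{m\geq1}\frac{(8M^2)^m}{m!}\Big)^{1/2}
=\sqrt{e^{8M^2}-1}.
\end{aligned}
\end{equation}
Since $|\kappa(x+y)|\leq b_1(x)a_2(y)$, the same bounds justify the differentiation under the
integral sign and the exchanges of sums and integrals.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmUpper}}
The covariance is at most the variance of $\A_1(0)$, so after enlarging $c'$ we may assume that
$u$ is large, and in particular that $u\geq9$. Put $L=3u$.

First let $s_1,s_2\geq-L$. We apply Proposition~\ref{PropKey} with
\begin{equation}
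a_1=b_2=1,\qquad a_2=b_1=\phi,\qquad\text{where }\phi(x)=\min\{1,e^{L-x}\}.
\end{equation}
For $x,y\geq-L$, the bounds~\eqref{eqBasic} give $|K_{11}(x,y)|\leq\phi(y)$,
$|K_{22}(x,y)|\leq\phi(x)$ and $|K_{12}(x,y)|\leq1$. Since $\frac43u^3\geq4uL$, they also give
\begin{equation}
|K_{21}(x,y)|\leq e^{-2u(x+L)}e^{-2u(y+L)}\leq\phi(x)\phi(y).
\end{equation}
So~\eqref{eqWeights} holds, with $M\leq2(2L+1)\leq13u$. The bracket in~\eqref{eqKey} is then at
most $2e^{4M^2}$ in absolute value, and the bound on $\kappa$ in~\eqref{eqBasic} gives
\begin{equation}
|H(s_1,s_2)|\leq e^{4M^2-\frac43u^3-2u(s_1+s_2)} .
\end{equation}
Integrating over $s_1$ and $s_2$,
\begin{equation}\label{eqBulk}
\int_{[-L,\infty)^2}|H|\leq e^{4M^2+4uL-\frac43u^3}\leq e^{688u^2-\frac43u^3}.
\end{equation}

For the remaining heights, recall that $H$ is the covariance of two indicator functions. Hence
$|H(s_1,s_2)|\leq\sigma(s_1)\sigma(s_2)$, where $\sigma=\sqrt{f(1-f)}$. By the tail
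estimates~\eqref{eqTails}, $\sigma$ is integrable and $\sigma(-s)\leq e^{-s^3/7}$ for large $s$.
So for large $u$,
\begin{equation}\label{eqFar}
\int_{\{\min(s_1,s_2)<-L\}}|H|\leq2\int_\R\sigma\,\int_{3u}^\infty e^{-s^3/7}\,ds\leq e^{-3u^3}.
\end{equation}
Inserting~\eqref{eqBulk} and~\eqref{eqFar} in~\eqref{eqHoeffding} proves the theorem.\qed

\section{Lower Bound}\label{sectLower}
We turn to the second half of Theorem~\ref{ThmMain}.

\begin{thm}\label{ThmLower}
There is $c>0$ such that $\Cov(\A_1(0),\A_1(u))\geq e^{-cu-\frac43u^3}$ for all $u\geq1$.
\end{thm}

The next lemma allows us to restrict~\eqref{eqHoeffding} to a square $[S,S+\frac12]^2$, where
$S$ will be a large constant. There $M$ is small, and $-K_{12}$ dominates the bracket
in~\eqref{eqKey}. The lemma and its proof are from~\cite[Lemma~3.2]{BBF23}; a different proof
is in~\cite[Theorem~1.2]{Pu23}.

\begin{lem}\label{lemPositive}
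$H(s_1,s_2)\geq0$ for all $s_1,s_2\in\R$.
\end{lem}

\begin{proof}
Place independent mean one exponential weights on $\Z^2$. Let $L_N(v)$ be the largest weight of
an up-right path from $(k,-k)$, with $k=\lfloor v(2N)^{2/3}\rfloor$, to the line $i+j=2N$. Then
$(L_N(v)-4N)/(2^{4/3}N^{1/3})$ converges to $2^{1/3}\A_1(2^{-2/3}v)$ in finite-dimensional
distributions~\cite{BFPS07,BF08,CFP12}. Each event $\{L_N(v)\leq t\}$ is decreasing in finitely
many independent weights, so any two such events are positively correlated by Harris'
inequality~\cite[Theorem~2.1]{EPW67}. As $f$ is continuous, the inequality passes to the limit.
\end{proof}

\subsection{The leading term}
The size of $K_{12}$ at bounded heights is $\e=p(0)/u=(4\pi)^{-1/2}u^{-3/2}$. Note that
$2\e\leq1$.

\begin{lem}\label{lemK12}
For $u\geq1$ and $x,y\geq3$,
\begin{equation}
|K_{12}(x,y)|\leq2\e xy\qquad\text{and}\qquad
-K_{12}(x,y)\geq\e\Big(\frac7{10}-\frac{(x-y)^2}4\Big).
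\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lemAiry}, $-K_{12}(x,y)$ differs from $p(x-y)-p(x+y)$ by at most
$1/(6\pi u^2)\leq\e/5$. The first claim follows from
\begin{equation}
0\leq p(x-y)-p(x+y)=p(x-y)(1-e^{-xy/u})\leq\e xy .
\end{equation}
The second follows from
\begin{equation}
p(x-y)-p(x+y)\geq p(0)\Big(1-\frac{(x-y)^2}{4u}-e^{-9/u}\Big)
\end{equation}
and $1-e^{-9/u}\geq9/(u+9)\geq9/(10u)$.
\end{proof}

This lower bound is positive only near the diagonal, so we check that the weight $\kappa(x+y)$
is concentrated there. By Lemma~\ref{lemKappa}, $\kappa$ is positive on $[0,\infty)$.

\begin{lem}\label{lemMoments}
Let $S\geq3$ and $s_1,s_2\in[S,S+\frac12]$. Write $\langle\,\cdot\,\rangle$ for the average over
$(s_1,\infty)\times(s_2,\infty)$ with probability density proportional to $\kappa(x+y)$. Then
$\langle(x-y)^2\rangle\leq\frac94$ and $\langle xy\rangle\leq4S^2$.
\end{lem}

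\begin{proof}
The variable $r=x+y-s_1-s_2$ has density proportional to $r\kappa(s_1+s_2+r)$ on $(0,\infty)$.
Given $r$, the difference $(x-y)-(s_1-s_2)$ is uniform on $[-r,r]$. Let
$I_n=\int_0^\infty r^n\kappa(s_1+s_2+r)\,dr$. Since $\kappa\leq-\kappa'$ by
Lemma~\ref{lemKappa}, integration by parts gives $I_n\leq nI_{n-1}$ for $n\geq1$. Thus
$\langle r^2\rangle=I_3/I_1\leq6$, and
\begin{align*}
\langle(x-y)^2\rangle&=(s_1-s_2)^2+\tfrac13\langle r^2\rangle\leq\tfrac94,\\
\langle xy\rangle&\leq\tfrac14\langle(s_1+s_2+r)^2\rangle
\leq\tfrac12\big((2S+1)^2+6\big)\leq4S^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{ThmLower}}
Let $S\geq3$ and $s_1,s_2\in[S,S+\frac12]$. This time we apply Proposition~\ref{PropKey} with
\begin{equation}
a_1(x)=2\e x,\qquad b_1(y)=\frac{e^{-y}}{2\e},\qquad a_2(x)=e^{-x},\qquad b_2(y)=y .
\end{equation}
Condition~\eqref{eqWeights} holds for $K_{12}$ by Lemma~\ref{lemK12}. It holds for the other
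three blocks because, by~\eqref{eqBasic}, each is at most $e^{-x-y}$ in absolute value.
Moreover $M\leq2\int_S^\infty xe^{-x}dx=2(S+1)e^{-S}$. Hence $|R(x,y)|\leq\e\,\eta(S)\,xy$, where
$\eta(S)=O(Se^{-S})$ does not depend on $u$.

Let $Z=\int_{s_1}^\infty dx\int_{s_2}^\infty dy\,\kappa(x+y)$. By~\eqref{eqKey} and
Lemmas~\ref{lemK12} and~\ref{lemMoments},
\begin{equation}
H(s_1,s_2)=Z\,\langle-K_{12}+R\rangle
\geq\e Z\Big(\frac7{10}-\frac9{16}-4S^2\eta(S)\Big).
\end{equation}
Fix $S$, independently of $u$, so large that the last bracket is at least $\frac1{10}$. As
$\kappa$ is positive and decreasing on $[0,\infty)$, integrating over the unit square at the
corner $(s_1,s_2)$ shows that $Z\geq\kappa(2S+3)$. Now~\eqref{eqHoeffding} and
Lemma~\ref{lemPositive} give
\begin{equation}
\Cov(\A_1(0),\A_1(u))\geq\int_{[S,S+\frac12]^2}H\geq\frac{\e}{40}\,\kappa(2S+3).
\end{equation}
By Lemma~\ref{lemKappa}, the right side is at least $e^{-cu-\frac43u^3}$ for some $c>0$ and all
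$u\geq1$.\qed

\begin{rem}\label{remEndpoint}
This remark is not used in the proofs. It explains why the factor $e^{-cu\ln u}$
of~\cite{BBF23} requires $u$ to stay away from $1$. Whatever $c$ is,
$e^{-cu\ln u-\frac43u^3}$ tends to $e^{-4/3}>0.26$ as $u\downarrow1$, and the covariance is
smaller than that. Indeed, let $C(x)=2^{2/3}\Cov(\A_1(0),\A_1(2^{-2/3}x))$, so that
$C(0)\approx0.638$. By~\cite[Theorem~2.1 and Proposition~2.2]{GQX26}, $C(x)=C(0)-\int_0^xq$,
where $q(x)$ is the probability that two point-to-line geodesics started $x$ apart coalesce,
and $1-q(x)\sim\rho x$ as $x\downarrow0$ with $\rho\approx1.013$. A union bound shows that $1-q$
is subadditive, so $q(x)\geq1-\rho x$. Hence $C(x)\leq C(0)-1/(2\rho)<0.15$ for $x\geq1/\rho$,
and $\Cov(\A_1(0),\A_1(u))<0.1$ for all $u\geq1$.
\end{rem}

\appendix
\section{Some tail estimates}

\subsection{Bounds on Airy functions}
We use the following classical facts~\cite[Chapter~9]{DLMF}: $|\Ai|\leq1$ on $\R$;
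$\Ai'<0<\Ai$ on $[0,\infty)$; $\Ai(w)\sim(4\pi)^{-1/2}w^{-1/4}e^{-\frac23w^{3/2}}$ as
$w\to\infty$; and, for $u>0$ and $w\in\R$,
\begin{equation}\label{eqContour}
\Ai(w)=\frac1{2\pi\I}\int_{u+\I\R}e^{\zeta^3/3-w\zeta}\,d\zeta .
\end{equation}

\begin{lem}\label{lemAiry}
For $u\geq1$ and $t\in\R$ we have $|G(t)|\leq p(0)$ and $|G(t)-p(t)|\leq1/(6\pi u^2)$. Moreover,
the bounds~\eqref{eqBasic} hold.
\end{lem}

\begin{proof}
Substituting $w=t+u^2$ and $\zeta=u+\I k$ in~\eqref{eqContour} gives the first of the formulas
\begin{equation}
G(t)=\frac1{2\pi}\int_\R e^{-uk^2}\cos\big(kt+\tfrac13k^3\big)\,dk,\qquad
p(t)=\frac1{2\pi}\int_\R e^{-uk^2}\cos(kt)\,dk ,
\end{equation}
and the second is a Gaussian integral. Hence $|G(t)|\leq p(0)$ and
\begin{equation}
|G(t)-p(t)|\leq\frac1{6\pi}\int_\R|k|^3e^{-uk^2}dk=\frac1{6\pi u^2}.
\end{equation}
Since $p(0)\leq\frac12$, the bounds on $K_{12}$ and $\kappa$ in~\eqref{eqBasic} follow. For
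$u=1$, the inequality $|G(t-1)|\leq\frac12$ gives $|\Ai(t)|\leq\frac12e^{1/3-t}\leq e^{-t}$.
\end{proof}

\begin{lem}\label{lemKappa}
For $u\geq1$ and $t\geq0$ we have $0<\kappa(t)\leq-\kappa'(t)$. For each $T\geq0$ there is a
constant $C_T$ such that $\kappa(T)\geq e^{-C_Tu-\frac43u^3}$ for all $u\geq1$.
\end{lem}

\begin{proof}
We have $\kappa(t)=\Ai(t+u^2)e^{-ut-\frac23u^3}$, so $\Ai'<0<\Ai$ implies $\kappa>0$ and
$\kappa'\leq-u\kappa\leq-\kappa$. Positivity and the asymptotics of $\Ai$ give a constant
$c_0>0$ with $\Ai(w)\geq c_0w^{-1/4}e^{-\frac23w^{3/2}}$ for $w\geq1$. Take $w=u^2+T$. By the
mean value theorem, $\frac23(u^2+T)^{3/2}\leq\frac23u^3+uT\sqrt{1+T}$, and the last claim follows.
\end{proof}

\subsection{Bounds on the one-point distribution}
By~\cite{FS05}, $f(s)=F_{\rm GOE}(2s)$, where $F_{\rm GOE}$ is the GOE Tracy--Widom distribution
function. It is continuous, and as $s\to\infty$ it satisfies
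$\ln F_{\rm GOE}(-s)\sim-\frac1{24}s^3$ and $\ln(1-F_{\rm GOE}(s))\sim-\frac23s^{3/2}$;
see~\cite{BBD08}. Therefore
\begin{equation}\label{eqTails}
\ln f(-s)\sim-\tfrac13s^3,\qquad\ln(1-f(s))\sim-\tfrac23(2s)^{3/2}\qquad\text{as }s\to\infty .
\end{equation}
In particular $\A_1(0)$ has finite variance.

\end{document}
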